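\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\ug{\underline{\gamma}}
\def\W{\mathcal{W}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Gaussian estimates for general parabolic operators in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the fundamental solution of $u_t=\nabla\cdot(A(x)\nabla u)+b(x)\cdot\nabla u+r(x)u$ in $\R^N$, where the coefficients are bounded and measurable and $A$ is uniformly elliptic. Let $G_\gamma$ be the Green function at a level $\gamma$ above the principal eigenvalue, and let $T_\gamma=-\partial_\gamma\ln G_\gamma$. For $|x-y|\geq1$ and for $\gamma$ outside a set of small measure, which depends on $(x,y)$, we prove that
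$$\frac{1}{C\sqrt t}\,e^{-C|t-T_\gamma(x,y)|^2/t}\leq\frac{U(t,x,y)}{e^{\gamma t}G_\gamma(x,y)}\leq\frac{C}{\sqrt t}\,e^{-|t-T_\gamma(x,y)|^2/Ct}\qquad\hbox{for all }t>0.$$
When $N=1$ there is no exceptional set, and this is a theorem of Nadin, who asked for a multi-dimensional version. When $N\geq2$, we show that the exceptional set cannot be removed, that our bound on its measure has the optimal order, and that $G_\gamma$ cannot be replaced by a quotient of eigenfunctions. The main tool is a second-order Harnack inequality in time, valid for all positive solutions with no regularity of the coefficients. It gives $\partial_t^2\ln U\geq-C/t$ when $|x-y|\leq t$ and $t\geq1$.
\end{abstract}

\noindent{\bf Key-words:} Gaussian estimates, heterogeneous media, Green function, corrector, differential Harnack inequality.

\smallskip

\noindent{\bf AMS classification:} 35K08; 35B40; 35K10

\section{Introduction and main results}

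\subsection{State of the art}

We study the fundamental solution $U(t,x,y)$ of
\begin{equation}\label{eq:parab}
u_t=Lu:=\nabla\cdot\big(A(x)\nabla u\big)+b(x)\cdot\nabla u+r(x)u,\qquad t>0,\ x\in\R^N,
\end{equation}
where $N\geq1$. The coefficients are real and measurable, $A$ is symmetric, and for some $\mu\geq1$,
\begin{equation}\label{hyp}
\mu^{-1}I_N\leq A(x)\leq\mu I_N,\qquad|b(x)|\leq\mu,\qquad|r(x)|\leq\mu\qquad\hbox{for a.e. }x.
\end{equation}
Aronson's theorem \cite{Aronson} (see also \cite{FS}), extended to all times by the semi-group property, provides $\Lambda=\Lambda(N,\mu)\geq1$ such that
\begin{equation}\label{eq:Aronson}
\frac{1}{\Lambda t^{N/2}}e^{-\Lambda|x-y|^2/t-\Lambda t}\leq U(t,x,y)\leq\frac{\Lambda}{t^{N/2}}e^{-|x-y|^2/\Lambda t+\Lambda t}.
\end{equation}
When $t$ and $|x-y|$ are large and comparable, the two sides differ by a factor which is exponential in $t$. This is the region in which propagation takes place.

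Estimates of the type (\ref{eq:Aronson}) have been extended to singular or unbounded coefficients, see for instance \cite{QX,KS,CW}, and have been refined by means of energy functions \cite{NS}. In these results the upper and lower exponents do not match. In stationary ergodic media, $\ln U$ is known up to $o(t)$ \cite{Sznitman,KRV}. Finer descriptions have required more structure, such as periodicity \cite{Norris}, a mixing medium in dimension one \cite{DS}, or weak disorder on a lattice of dimension at least four \cite{IV}.

\bigskip

Nadin \cite{Nadin} found that no structure is needed in dimension one. Define the generalized principal eigenvalue
$$\ug:=\inf\{\gamma\in\R:\ L\phi=\gamma\phi\hbox{ has a positive solution in }\R^N\}.$$
Assume that $N=1$, $b=0$ and $\gamma>\ug$, and let $\phi_\gamma$ be the positive solution which vanishes at $+\infty$, with $\phi_\gamma(0)=1$. He proved that $U(t,x,y)$ lies between two functions of the form
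\begin{equation}\label{eq:Nadin}
\frac{c_1}{t^{N/2}}\,\frac{\phi_\gamma(x)}{\phi_\gamma(y)}\,e^{\gamma t}\,e^{-c_2|\Theta(x)-\Theta(y)-Wt|^2/t},
\end{equation}
where $W$ is a constant and $\Theta=-W\partial_\gamma\ln\phi_\gamma$ is a bi-Lipschitz corrector. This determines $U$ up to a bounded factor in a moving window of width $\sqrt t$.

The extension to $N\geq2$ is the main problem left open in \cite{Nadin}. The obstacles identified there are the choice of $\phi_\gamma$, the boundedness of the invariant measure $\phi_\gamma\tilde\phi_\gamma$ built from two eigenfunctions, and pointwise bounds on the gradient of the corrector. The optimization of the estimate with respect to $\gamma$ is also left open.

We shall see that the literal extension of (\ref{eq:Nadin}) is false. However, (\ref{eq:Nadin}) can be rewritten in terms of the Green function, and in that form it holds in every dimension, for most values of $\gamma$, under (\ref{hyp}) alone.

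\subsection{Statement of the Gaussian estimates}

For $\gamma>\ug$ and $x\neq y$, let
$$G_\gamma(x,y):=\int_0^\infty e^{-\gamma t}U(t,x,y)\,dt,\qquad T_\gamma(x,y):=-\partial_\gamma\ln G_\gamma(x,y).$$
The function $G_\gamma$ is the Green function of $\gamma-L$, and
\begin{equation}\label{eq:q}
q_\gamma(t):=\frac{e^{-\gamma t}U(t,x,y)}{G_\gamma(x,y)}
\end{equation}
is a probability density on $(0,\infty)$. It is the law of the travel time between $x$ and $y$, and its mean is $T_\gamma(x,y)$. As a function of $x\neq y$, this mean solves the corrector equation
$$-\nabla\cdot(A\nabla T_\gamma)-(b+2A\nabla\ln G_\gamma)\cdot\nabla T_\gamma=1,$$
although we shall not use this fact.

Fix $\delta\in(0,1/2]$ and let $I_\delta:=[\ug+\delta,\ug+1/\delta]$. For $K\geq1$, the exceptional set is
$$E_K(x,y):=\Big\{\gamma\in I_\delta:\ \sup_{0<|s|\leq\delta/2}\frac{|T_{\gamma+s}(x,y)-T_\gamma(x,y)|}{|s|}>K|x-y|\Big\}.$$
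Our main result is as follows.

\begin{thm}\label{thm:main}
Assume (\ref{hyp}). There are constants $C=C(N,\mu,\delta)$ and $C_K=C_K(N,\mu,\delta)$ such that the following holds for all $K\geq1$ and all $x,y\in\R^N$ with $|x-y|\geq1$.
\begin{itemize}
\item[(i)] One has $|x-y|/C\leq T_\gamma(x,y)\leq C|x-y|$ for all $\gamma\in I_\delta$, and
$$|E_K(x,y)|\leq C/K.$$
If $N=1$ and $K\geq C$, then $E_K(x,y)$ is empty.
\item[(ii)] For all $\gamma\in I_\delta\setminus E_K(x,y)$ and all $t>0$,
\begin{equation}\label{eq:main}
\frac{1}{C_K\sqrt t}\,e^{-C|t-T_\gamma(x,y)|^2/t}\leq\frac{U(t,x,y)}{e^{\gamma t}G_\gamma(x,y)}\leq\frac{C}{\sqrt t}\,e^{-|t-T_\gamma(x,y)|^2/CKt}.
\end{equation}
\end{itemize}
\end{thm}

If $N=1$, $b=0$ and $x\geq y+1$, then $G_\gamma(x,y)=G_\gamma(y,y)\phi_\gamma(x)/\phi_\gamma(y)$. The function $\ln G_\gamma(y,y)$ and its derivative in $\gamma$ are bounded. Hence $WT_\gamma(x,y)=\Theta(x)-\Theta(y)+O(1)$, and for $t\geq1$ the estimate (\ref{eq:main}) is exactly (\ref{eq:Nadin}).

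The prefactor is $t^{-1/2}$ in every dimension, because the transverse spreading is already contained in $G_\gamma$. For the Laplacian, this spreading accounts for the factor $|x-y|^{-(N-1)/2}$ in the Green function. In a general medium it may be very irregular, and (\ref{eq:main}) does not need to describe it.

Large values of $\gamma$ are reached by scaling, since (\ref{hyp}) is preserved when lengths are multiplied by $\sqrt\lambda\geq1$. Thus, for $\gamma-\ug\in[\lambda,2\lambda]$ and $\sqrt\lambda\,|x-y|\geq1$, estimate (\ref{eq:main}) holds outside a set of measure $C\lambda/K$, with $t^{-1/2}$ replaced by $(\lambda/t)^{1/2}$ and the exponents multiplied by $\lambda$. The constants do not depend on $\lambda\geq1$. If $b=0$ and $r=0$, this is true for all $\lambda>0$.

\bigskip

Some information survives on the exceptional set. The following Nash type estimate is valid for every $\gamma$.

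\begin{prop}\label{prop:Nash}
Assume (\ref{hyp}) and let $d:=|x-y|\geq1$. There is $C=C(N,\mu,\delta)$ such that for all $\gamma\in I_{\delta/2}$ and $t,t'>0$,
$$q_\gamma(t)\leq\frac{C}{\sqrt d},\qquad|q_\gamma(t)-q_\gamma(t')|\leq\frac{C}{\sqrt d}\Big(\frac{|t-t'|}{\sqrt d}\Big)^{1/2},\qquad-\partial_\gamma T_\gamma(x,y)\geq\frac dC.$$
\end{prop}

One may also fix $\gamma$ and let $x$ vary. The density of a subset of $\R^N$ is computed in the balls $B(y,R)$ as $R\to\infty$.

\begin{cor}\label{cor:density}
Assume (\ref{hyp}) and fix $y\in\R^N$. For almost every $\gamma\in I_\delta$:
\begin{itemize}
\item[(i)] the upper density of $\{x:\gamma\notin E_K(x,y)\}$ tends to $1$ as $K\to\infty$;
\item[(ii)] the set of $x$ such that $\gamma\notin E_K(x,y)$ with $K=(\ln|x-y|)^2$ has density $1$.
\end{itemize}
\end{cor}

The variance of $q_\gamma$ is $-\partial_\gamma T_\gamma$. So, for almost every $\gamma$ and on a set of points of density one, the standard deviation of the travel time lies between $\sqrt d/C$ and $\sqrt d\,\ln d$. This applies to every realization of a random medium, whatever the dimension and the strength of the disorder.

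Lastly, we can optimize with respect to $\gamma$.

\begin{cor}\label{cor:saddle}
Assume (\ref{hyp}) and let $|x-y|\geq1$. Set
$$\Phi(t):=\inf_{\gamma>\ug}e^{\gamma t}G_\gamma(x,y),\qquad\mathcal T:=\{T_\gamma(x,y):\gamma\in I_\delta\}.$$
There is $C=C(N,\mu,\delta)$ such that $U(t,x,y)\leq C\Phi(t)/\sqrt t$ for all $t\in\mathcal T$, and $U(t,x,y)\geq\Phi(t)/C\sqrt t$ on a subset of $\mathcal T$ of measure at least $|x-y|/C$.
\end{cor}

\subsection{Statement of the Harnack inequality}

The results above rest on the next theorem.

\begin{thm}\label{thm:Harnack}
Assume (\ref{hyp}), and let
$$H(t):=\frac{|x-y|^2}{t^2}+\frac1t+1.$$
There is $C=C(N,\mu)$ such that for all $t>0$ and $x,y\in\R^N$,
\begin{equation}\label{eq:first}
\frac{|x-y|^2}{Ct^2}-C\Big(\frac1t+1\Big)\leq\partial_t\ln U(t,x,y)\leq CH(t),
\end{equation}
\begin{equation}\label{eq:second}
\partial_t^2\ln U(t,x,y)\geq-\frac{C}{t}H(t).
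\end{equation}
Moreover, there is $p=p(N,\mu)>0$ with the following property. If $u$ is any positive solution of (\ref{eq:parab}) in $(0,t_*)\times\R^N$ and $x\in\R^N$, then $\ln\big(t^pe^{pt}u(t,x)\big)$ is a nondecreasing function of $t$ and a convex function of $t^{-p}$.
\end{thm}

The point of (\ref{eq:second}) is the factor $1/t$. When $|x-y|$ and $t$ are large and comparable, local estimates can only show that $\partial_t^2\ln U$ is bounded. The heat equation shows that the order $1/t$ is optimal. No upper bound of this order holds when $N\geq2$, see Section \ref{sec:two}.

Inequalities (\ref{eq:first}) and (\ref{eq:second}) are relatives of those of Li and Yau \cite{LY} and of Hamilton \cite{Hamilton}, whose proofs differentiate the coefficients. First-order inequalities in non-smooth settings are the subject of the recent preprint \cite{Dirichlet}, and we claim no novelty for (\ref{eq:first}). We have not found (\ref{eq:second}) in the literature. For Markov chains with bounded rates it has an elementary analogue, because the transition function is then an exponential times a power series with nonnegative coefficients; compare the ratio limit theorems in \cite{Kesten}. If the initial time is sent to $-\infty$, one recovers the log-convexity in time of positive ancient solutions, which is known from their integral representation \cite{KT,LZ}.

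\subsection{Optimality of the statements}

Two examples show that Theorem \ref{thm:main} has the right form.

\begin{thm}\label{thm:counter}
Let $N\geq2$, $A=I_N$ and $b=0$. In both examples below, $\ug=0$.
\begin{itemize}
\item[(i)] Let $r=-1$ on $\{x_N>0\}$ and $r=0$ elsewhere, and let $\gamma_*>0$. There are $c>0$ and points $x_h,y_h$, with $|x_h-y_h|\to\infty$ as $h\to\infty$, such that the following holds. Given $C,M\geq1$, if $h$ is large enough, then the estimate
\begin{equation}\label{eq:fail}
U(t,x_h,y_h)\leq\frac{C}{\sqrt t}\,e^{\gamma t}G_\gamma(x_h,y_h)\,e^{-|t-\tau|^2/Mt}\quad\hbox{for all }t>0
\end{equation}
is false for every $\tau\in\R$ and every $\gamma$ with $|\gamma-\gamma_*|\leq c/M$.
\item[(ii)] Let $r=-1$ on $\bigcup_{k\geq1}B(4^ke_1,k)$ and $r=0$ elsewhere, and let $\gamma>0$. No two positive solutions of $L\phi=\gamma\phi$ have a product which lies between two positive constants. Moreover, $U$ does not lie between two functions of the form (\ref{eq:Nadin}), for any positive solution $\phi_\gamma$, any bi-Lipschitz homeomorphism $\Theta$ of $\R^N$ and any $W\in\R^N$.
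\end{itemize}
\end{thm}

By (i), every value of $\gamma$ can be exceptional, and the order $1/K$ of the bound on $|E_K|$ cannot be improved. The exceptional set plays the role of a cut locus: in this example it occurs where two routes with different travel times carry similar weights. Part (ii) answers negatively the question on the invariant measure raised in \cite{Nadin}.

\bigskip

We prove Theorem \ref{thm:Harnack} by cutting $(0,t)$ into $n$ slices. Since the coefficients do not depend on time, a time derivative may be placed on any of the slices, and averaging over the slices gains a factor $1/n$. This is the computation behind finite versions of de Finetti's theorem \cite{DF}. It shows that $q_\gamma$ cannot be narrower than a Gaussian of variance of order $|x-y|$.

On the other hand, $T_\gamma$ is monotone in $\gamma$ and of order $|x-y|$, so $q_\gamma$ cannot be wider than such a Gaussian for most $\gamma$. This use of convexity in a parameter is classical in statistical mechanics, see for example \cite{AC}. Obtaining the corrector by differentiation in $\gamma$ is an idea taken from \cite{Nadin}.

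\section{The Harnack inequality}

In this section, $C$ denotes constants which depend only on $N$ and $\mu$.

\subsection{Short times}

The semi-group generated by $L$ is holomorphic on $L^2(\R^N)$. The upper bound in (\ref{eq:Aronson}) therefore extends to complex times in a sector, see \cite{AtE} or \cite[Chapter 6]{Ouhabaz}. In particular $U$ is smooth in $t$ and, after increasing $\Lambda$,
\begin{equation}\label{eq:deriv}
t|\partial_tU(t,x,y)|+t^2|\partial_t^2U(t,x,y)|\leq\frac{\Lambda}{t^{N/2}}e^{-|x-y|^2/\Lambda t}\qquad\hbox{for }0<t\leq2.
\end{equation}
We set $m:=3\Lambda^2$.

\begin{lem}\label{lem:short}
Let $z,z'\in\R^N$ and $\varphi(t):=U(t,z,z')$. For $0<s\leq1$ and $s/2\leq\sigma\leq3s/2$,
\begin{equation}\label{eq:short1}
\varphi(\sigma)+s|\varphi'(\sigma)|+s^2|\varphi''(\sigma)|\leq Ce^{-|z-z'|^2/ms}\varphi(ms),
\end{equation}
\begin{equation}\label{eq:short2}
s^2\varphi'(s)^2\leq C\varphi(s)\varphi(ms).
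\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:Aronson}) and (\ref{eq:deriv}), the left-hand side of (\ref{eq:short1}) is at most $Cs^{-N/2}e^{-2|z-z'|^2/3\Lambda s}$. Also
$$e^{-|z-z'|^2/ms}\varphi(ms)\geq C^{-1}s^{-N/2}e^{-(1+\Lambda)|z-z'|^2/ms}.$$
As $(1+\Lambda)/m\leq2/(3\Lambda)$, we obtain (\ref{eq:short1}).

Inequality (\ref{eq:short2}) follows as in Glaeser's lemma \cite{Glaeser}. Let $M:=C\varphi(ms)$, so that $\varphi+s^2|\varphi''|\leq M$ on $[s/2,3s/2]$. For $0<h\leq s/2$, Taylor's formula and $\varphi(s\pm h)\geq0$ give
$$h|\varphi'(s)|\leq\varphi(s)+\frac{h^2M}{2s^2}.$$
It remains to take $h=\frac s2\sqrt{\varphi(s)/M}$.
\end{proof}

\subsection{Averaging over time slices}

Fix $x,y\in\R^N$, and write $d:=|x-y|$, $f(t):=U(t,x,y)$ and $g:=\ln f$.

\begin{lem}\label{lem:slice}
Let $t>0$, let $n\geq\max\{2,t\}$ be an integer, and set
$$s:=\frac tn,\qquad\rho:=\frac{f(t+(m-1)s)}{f(t)}.$$
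Then
$$|g'(t)|\leq\frac{C\rho}{s},\qquad g''(t)\geq-\frac{C\rho}{ts},\qquad\rho\geq\frac1C\,e^{d^2/(mnt)}.$$
\end{lem}

\begin{proof}
Let $x_0=x$ and $x_n=y$. For all positive $s_1,\dots,s_n$, the semi-group property reads
\begin{equation}\label{eq:CK}
f(s_1+\dots+s_n)=\int\prod_{i=1}^nU(s_i,x_{i-1},x_i)\,dx_1\cdots dx_{n-1}.
\end{equation}
By (\ref{eq:short1}), we may differentiate twice under the integral sign at $s_1=\dots=s_n=s$. Denote by $\E$ the expectation with respect to the probability density $f(t)^{-1}\prod_iU(s,x_{i-1},x_i)$, and let
$$\xi_i:=(\partial_t\ln U)(s,x_{i-1},x_i).$$
Differentiating (\ref{eq:CK}) in $s_i$, and then in $s_j$, gives
\begin{equation}\label{eq:moments}
\E\,\xi_i=\frac{f'(t)}{f(t)},\qquad\E\,\xi_i\xi_j=\frac{f''(t)}{f(t)}\quad\hbox{for }i\neq j.
\end{equation}
Taking $s_i=ms$ in (\ref{eq:CK}), and all the other times equal to $s$, gives
$$\E\,\frac{U(ms,x_{i-1},x_i)}{U(s,x_{i-1},x_i)}=\rho\qquad\hbox{for every }i.$$
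We may also place both derivatives on a single slice. Lemma \ref{lem:short} therefore yields
\begin{equation}\label{eq:bounds}
s\frac{|f'(t)|}{f(t)}+s^2\frac{|f''(t)|}{f(t)}+s^2\,\E\,\xi_i^2+\E\,e^{|x_i-x_{i-1}|^2/ms}\leq C\rho.
\end{equation}
This contains the first assertion.

By (\ref{eq:moments}) and the Cauchy--Schwarz inequality,
$$\Big(\frac{f'(t)}{f(t)}\Big)^2\leq\E\Big[\Big(\frac1n\sum_i\xi_i\Big)^2\Big]=\Big(1-\frac1n\Big)\frac{f''(t)}{f(t)}+\frac1{n^2}\sum_i\E\,\xi_i^2.$$
Hence
$$g''(t)\geq\frac1n\frac{f''(t)}{f(t)}-\frac1{n^2}\sum_i\E\,\xi_i^2\geq-\frac{C\rho}{ns^2}=-\frac{C\rho}{ts}.$$

Finally, $\frac1n\sum_i|x_i-x_{i-1}|^2\geq d^2/n^2$. Averaging the last term of (\ref{eq:bounds}) over $i$ and using the convexity of the exponential, we get $C\rho\geq e^{d^2/(n^2ms)}=e^{d^2/(mnt)}$.
\end{proof}

Given a real number $0<\sigma\leq\min\{1,t/2\}$, we can apply the lemma with $n=\lceil t/\sigma\rceil$. Then $\sigma/2\leq s\leq\sigma$, so that
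\begin{equation}\label{eq:slice}
|g'(t)|\leq\frac C\sigma\,e^{\omega},\qquad g''(t)\geq-\frac{C}{t\sigma}\,e^{\omega},\qquad\hbox{where }\omega:=\max_{0\leq h\leq m\sigma}\big(g(t+h)-g(t)\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:Harnack}}

\begin{proof}[Proof of Theorem \ref{thm:Harnack}]
{\it Step 1: the upper bound on $g'$.} By (\ref{eq:slice}), a large slope must persist for some time, which (\ref{eq:Aronson}) forbids. To make this precise, fix $t_0>0$. By (\ref{eq:Aronson}),
\begin{equation}\label{eq:increment}
g(t'')-g(t')\leq C_0t_0H(t_0)\qquad\hbox{whenever }t_0\leq t'\leq t''\leq2t_0.
\end{equation}
Let $Q:=\max_{t_0\leq t\leq2t_0}(2t_0-t)g'(t)$. Since $t_0g'(t_0)\leq Q$, it is enough to prove that $Q\leq Ct_0H(t_0)$. We may thus assume that $Q\geq4m\,t_0H(t_0)$. In particular $Q\geq4m$.

Let $t_1$ be a point where the maximum is reached, and set
$$a:=g'(t_1),\qquad\ell:=\frac{2t_0-t_1}{2},\qquad\sigma:=\frac1a.$$
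Then $Q=2\ell a$ and $\ell\leq t_0/2$, and the definition of $Q$ gives $g'\leq2a$ on $[t_1,t_1+\ell]$. We have $a\geq Q/t_0\geq4mH(t_0)$, so $\sigma\leq\min\{1,t_0/2\}$. Moreover $m\sigma\leq\ell/2$, because $Q\geq4m$.

For $t\in[t_1,t_1+\ell/2]$, we can therefore apply (\ref{eq:slice}) with $\omega\leq2m$. This gives $g''(t)\geq-C_1a/t_0$, with $C_1=C_1(N,\mu)$. Let $\e:=\min\{1/2,1/C_1\}$. Then $g'\geq a/2$ on $[t_1,t_1+\e\ell]$, and
$$\frac{\e Q}4=\frac{\e\ell a}{2}\leq g(t_1+\e\ell)-g(t_1)\leq C_0t_0H(t_0)$$
by (\ref{eq:increment}). We have proved that $g'\leq CH$ on $(0,\infty)$.

\medskip

{\it Step 2: proof of (\ref{eq:second}).} Take $\sigma=1/(2H(t))$ in (\ref{eq:slice}). As $H$ is decreasing, Step 1 gives $\omega\leq C$. Hence
\begin{equation}\label{eq:step2}
|g'(t)|\leq CH(t),\qquad g''(t)\geq-CH(t)/t.
\end{equation}

\medskip

{\it Step 3: the lower bound on $g'$.} Let $D:=d^2/t$, and let $C_2\geq1$ be the constant in the last assertion of Lemma \ref{lem:slice}. Set
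$$n:=\Big\lfloor\frac{D}{m(1+\ln C_2)}\Big\rfloor.$$
If $n<\max\{m,t\}$, then $D\leq C(1+t)$, and the lower bound in (\ref{eq:first}) follows from (\ref{eq:step2}).

Otherwise, let $s:=t/(n+m-1)$ and $t_0:=ns$. Then $t=t_0+(m-1)s$, $t_0\geq t/2$ and $t-t_0\leq mt/n$. Lemma \ref{lem:slice}, applied at time $t_0$, gives
$$g(t)-g(t_0)\geq\frac{D}{mn}-\ln C_2\geq1.$$
Hence $g'\geq n/(mt)$ at some point of $[t_0,t]$. By (\ref{eq:step2}),
$$g'(t)\geq\frac{n}{mt}-C\frac{H(t)}{t}\cdot\frac{mt}{n}.$$
In the present case $n\geq D/C$ and $H(t)\leq CD/t$. Thus $g'(t)\geq D/(Ct)-C/t$, which completes the proof of (\ref{eq:first}).

\medskip

{\it Step 4: general solutions.} Let $\tilde g:=g+p\ln t+pt$. By (\ref{eq:first}) and (\ref{eq:second}), there is $C_3$ such that, for $p\geq C_3$,
$$\tilde g'\geq\frac{H}{C_3}+\frac{p-C_3}{t},\qquad\tilde g''\geq-\frac{C_3H}{t}-\frac p{t^2}.$$
For $p=\max\{C_3^2,C_3+1\}$, we deduce that $\tilde g'>0$ and $t\tilde g''+(p+1)\tilde g'\geq0$. The second inequality means that $\tilde g$ is a convex function of $t^{-p}$.

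By Aronson's representation theorem \cite{Aronson}, every positive solution in a strip has the form $u(t,x)=\int U(t,x,y)\,d\pi(y)$ for a nonnegative measure $\pi$. Monotonicity is preserved by integration in $y$. So is log-convexity, by H\"older's inequality.
\end{proof}

\section{Properties of the function $T_\gamma$}

From now on the constants may also depend on $\delta$. We write $J:=I_{\delta/2}$, so that $\gamma+s\in J$ whenever $\gamma\in I_\delta$ and $|s|\leq\delta/2$.

\subsection{Rough bounds}

\begin{lem}\label{lem:growth}
One has $|\ug|\leq C$, and $U(t,x,y)\leq Ce^{\ug t+C|x-y|}$ for all $t\geq1$ and $x,y\in\R^N$.
\end{lem}

\begin{proof}
Constants are strict supersolutions of $L\phi=(\mu+1)\phi$. The usual exhaustion by balls then produces a positive solution, so $\ug\leq\mu+1$. Let now $\phi>0$ solve $L\phi=\gamma\phi$ with $\gamma\leq\mu+2$. The minimality of the fundamental solution gives
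\begin{equation}\label{eq:minimal}
\int U(t,x,z)\phi(z)\,dz\leq e^{\gamma t}\phi(x).
\end{equation}
Letting $t\to\infty$ and using the lower bound in (\ref{eq:Aronson}), we get $\gamma\geq-\Lambda$.

The elliptic Harnack inequality gives $\phi(z)\leq e^{C(1+|z-z'|)}\phi(z')$ for all $z,z'$. Together with (\ref{eq:Aronson}), this shows that $U(1,z,y)\leq C\phi(z)/\phi(y)$. By the semi-group property and (\ref{eq:minimal}), for $t\geq1$,
$$U(t,x,y)\leq Ce^{\gamma(t-1)}\frac{\phi(x)}{\phi(y)}\leq Ce^{\gamma t+C|x-y|}.$$
We conclude by letting $\gamma\to\ug$.
\end{proof}

Fix $x,y$ with $d=|x-y|\geq1$, and let $F(\gamma):=\ln G_\gamma(x,y)$. By Lemma \ref{lem:growth}, $F$ is finite and smooth on $(\ug,\infty)$. The mean of $q_\gamma$ is $T_\gamma=-F'(\gamma)$, and its variance is $F''(\gamma)$. We also set
$$w(t):=t+d^2/t,$$
so that $w\geq2d\geq2$ and $w\geq1/t$.

\begin{lem}\label{lem:tails}
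There is $B=B(N,\mu,\delta)$ such that, with $\W:=[d/B,Bd]$, the following holds for all $\gamma\in J$.
\begin{itemize}
\item[(i)] $q_\gamma(t)\geq e^{-Cw(t)}$ for all $t>0$, and $q_\gamma(t)\leq e^{-w(t)/C}$ for $t\notin\W$.
\item[(ii)] $\int_\W q_\gamma\geq1/2$ and $2d/B\leq T_\gamma\leq Bd/2$. The maximum of $q_\gamma$ over $(0,\infty)$ is reached in $\W$.
\end{itemize}
\end{lem}

\begin{proof}
Integrating the lower bound in (\ref{eq:Aronson}) over $[d,d+1]$ gives $G_\gamma\geq e^{-Cd}$. The upper bound in (\ref{eq:Aronson}) for $t\leq1$, and Lemma \ref{lem:growth} for $t\geq1$, give $G_\gamma\leq e^{Cd}$. The lower bound in (i) now follows from (\ref{eq:Aronson}). Moreover,
$$q_\gamma(t)\leq e^{Cd-\delta t/2}\quad\hbox{for }t\geq d,\qquad q_\gamma(t)\leq(d^2/t)^{N/2}e^{Cd-d^2/\Lambda t}\quad\hbox{for }t\leq d.$$
This gives the upper bound in (i) for all large $B$, with a constant which does not depend on $B$.

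We can thus choose $B_1\geq1$ such that the integral of $(1+t/d)q_\gamma(t)$ outside $[d/B_1,B_1d]$ is at most $1/2$. Then
$$\frac{d}{2B_1}\leq T_\gamma\leq(B_1+1)d,\qquad\max q_\gamma\geq\frac1{2B_1d}.$$
Outside $\W$ one has $w\geq Bd$. It suffices to take $B\geq4B_1$ so large that $e^{-Bd/C}<1/(2B_1d)$ for all $d\geq1$.
\end{proof}

We record two consequences. By Lemma \ref{lem:tails} (ii),
\begin{equation}\label{eq:outside}
\frac{w(t)}{C}\leq\frac{|t-T_\gamma|^2}{t}\leq Cw(t)\qquad\hbox{for }t\notin\W.
\end{equation}
By (\ref{eq:second}),
\begin{equation}\label{eq:inside}
(\ln q_\gamma)''(t)\geq-C/d\qquad\hbox{for }t\in\W.
\end{equation}

\subsection{The exceptional set}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
The bounds on $T_\gamma$ are in Lemma \ref{lem:tails}. They show that the nonnegative function $F''$ satisfies
$$\int_JF''(\gamma)\,d\gamma=T_{\min J}-T_{\max J}\leq Cd.$$
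If $\gamma\in E_K$, then the average of $F''$ exceeds $Kd$ on some subinterval of $J$ with endpoint $\gamma$. The Hardy--Littlewood maximal inequality gives $|E_K|\leq C/K$.

Assume now that $N=1$. The Green function then has a product form on each side of the diagonal. Hence $G_\gamma(x,y)G_\gamma(z,z)=G_\gamma(x,z)G_\gamma(z,y)$ whenever $z$ lies between $x$ and $y$. Divide the segment from $x$ to $y$ into $k=\lfloor d\rfloor$ equal parts, with endpoints $z_0=x,\dots,z_k=y$. Then
$$F(\gamma)=\sum_{i=1}^k\ln G_\gamma(z_{i-1},z_i)-\sum_{i=1}^{k-1}\ln G_\gamma(z_i,z_i).$$
The terms of the second sum are convex in $\gamma$. In the first sum, $1\leq|z_i-z_{i-1}|\leq2$, so each second derivative is a variance which is bounded on $J$ by Lemma \ref{lem:tails}. Thus $F''\leq Cd$ on $J$, and $E_K$ is empty for $K\geq C$.
\end{proof}

\section{The Nash type estimate}

\begin{proof}[Proof of Proposition \ref{prop:Nash}]
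Write $q=q_\gamma$. We first bound the Fisher information of $q$:
\begin{equation}\label{eq:Fisher}
\int_0^\infty\frac{(q')^2}{q}\,dt\leq\frac Cd.
\end{equation}
By (\ref{eq:step2}), $|q'|\leq CHq\leq Cw^2q$. So $q'$ tends to $0$ at $0$ and at $+\infty$, by Lemma \ref{lem:tails}. Integrating the identity $(q')^2/q=q''-q(\ln q)''$ and using (\ref{eq:second}), we get
$$\int_0^\infty\frac{(q')^2}{q}\,dt\leq C\int_0^\infty\frac{H(t)}{t}\,q(t)\,dt.$$
On $\W$ one has $H/t\leq C/d$. Outside $\W$, the integrand is at most $Cw^3e^{-w/C}$, whose integral is at most $Ce^{-d/C}$. This proves (\ref{eq:Fisher}).

The three assertions now follow from the Cauchy--Schwarz inequality. First,
$$\max q\leq\int_0^\infty|q'|\leq(C/d)^{1/2}.$$
Next,
$$|q(t)-q(t')|\leq(C/d)^{1/2}\,\Big|\int_t^{t'}q\Big|^{1/2}\leq Cd^{-3/4}|t-t'|^{1/2}.$$
Lastly,
$$1=-\int_0^\infty(t-T_\gamma)q'(t)\,dt\leq F''(\gamma)^{1/2}(C/d)^{1/2},$$
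and $F''(\gamma)=-\partial_\gamma T_\gamma$.
\end{proof}

\section{The upper bound}

\begin{proof}[Proof of the upper bound in (\ref{eq:main})]
Let $\gamma\in I_\delta\setminus E_K$. If $t\notin\W$, the bound follows from Lemma \ref{lem:tails} (i) and (\ref{eq:outside}), since $\sqrt t\,e^{-t/C}$ is bounded and $K\geq1$.

Let $t\in\W$. Integrating the inequality which defines the complement of $E_K$, we have
$$F(\gamma+s)\leq F(\gamma)-sT_\gamma+\tfrac12Kds^2\qquad\hbox{for }|s|\leq\delta/2.$$
We apply Proposition \ref{prop:Nash} at the level $\gamma+s$, which is allowed to be exceptional:
$$q_\gamma(t)=q_{\gamma+s}(t)\,e^{st+F(\gamma+s)-F(\gamma)}\leq\frac{C}{\sqrt d}\,e^{s(t-T_\gamma)+Kds^2/2}.$$Since $|t-T_\gamma|\leq Bd$, we may choose
$$s=-\frac{\delta\,(t-T_\gamma)}{2BKd}.$$
As $\delta/2B\leq1$, this gives
\begin{equation}\label{eq:upper}
q_\gamma(t)\leq\frac{C}{\sqrt d}\exp\Big(-\frac{\delta\,|t-T_\gamma|^2}{4BKd}\Big)\qquad\hbox{for }t\in\W.
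\end{equation}
The conclusion follows because $t$ and $d$ are comparable on $\W$.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of the lower bound in (\ref{eq:main})]
Let $\gamma\in I_\delta\setminus E_K$. If $t\notin\W$, the bound follows from Lemma \ref{lem:tails} (i), from (\ref{eq:outside}) and from the inequality $t^{-1/2}\leq e^{w(t)}$.

Let $\bar t\in\W$ be a point where $q_\gamma$ reaches its maximum over $(0,\infty)$. Letting $s\to0$ in the definition of $E_K$, we see that the variance $F''(\gamma)$ is at most $Kd$. By Chebyshev's inequality, the interval $\{|t-T_\gamma|\leq2\sqrt{Kd}\}$ carries at least $3/4$ of the mass of $q_\gamma$. Hence
$$q_\gamma(\bar t)\geq\frac{3}{16\sqrt{Kd}}.$$
Comparing with (\ref{eq:upper}), we obtain $|\bar t-T_\gamma|^2\leq C_Kd$.

Now $(\ln q_\gamma)'(\bar t)=0$. By (\ref{eq:inside}) and Taylor's formula, for all $t\in\W$,
$$q_\gamma(t)\geq q_\gamma(\bar t)\,e^{-C|t-\bar t|^2/d}\geq\frac{1}{C_K\sqrt d}\,e^{-2C|t-T_\gamma|^2/d}.$$
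As $t$ and $d$ are comparable on $\W$, this ends the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:density}]
The set of pairs $(\gamma,x)$ such that $\gamma\in E_K(x,y)$ is measurable, since $T_\gamma(x,y)$ is continuous. Let $\theta_R(\gamma,K)$ be the proportion of points $x\in B(y,R)\setminus B(y,1)$ such that $\gamma\in E_K(x,y)$. Fubini's theorem and Fatou's lemma give
$$\int_{I_\delta}\liminf_{R\to\infty}\theta_R(\gamma,K)\,d\gamma\leq\frac CK.$$
The integrand is nonincreasing in $K$, so it tends to $0$ for almost every $\gamma$. This is (i).

Let $\eta_j(\gamma)$ be the proportion of points $x$ in the shell $\{2^j\leq|x-y|<2^{j+1}\}$ such that $\gamma\in E_{j^{3/2}}(x,y)$. Then
$$\sum_{j\geq1}\int_{I_\delta}\eta_j\,d\gamma\leq C\sum_{j\geq1}j^{-3/2}<\infty,$$
so $\eta_j(\gamma)\to0$ for almost every $\gamma$. For large $j$, one has $j^{3/2}\leq(\ln|x-y|)^2$ on the shell. This gives (ii).
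\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:saddle}]
If $t=T_\gamma$, then $\gamma$ is a critical point of the convex function $\gamma'\mapsto\gamma't+F(\gamma')$. Thus $\Phi(t)=e^{\gamma t}G_\gamma$ and $U(t,x,y)/\Phi(t)=q_\gamma(T_\gamma)$. The upper bound follows from Proposition \ref{prop:Nash}.

Choose $K$, depending only on $N,\mu,\delta$, such that $|E_K|\leq|I_\delta|/2$. By (\ref{eq:main}), the lower bound holds at $t=T_\gamma$ for all $\gamma\in I_\delta\setminus E_K$. Since $-\partial_\gamma T_\gamma\geq d/C$, these times form a set of measure at least $d/C$.
\end{proof}

\section{The counterexamples}

In both examples $r\leq0$, and $r$ vanishes on arbitrarily large balls. Hence $\ug=0$. For $\gamma>0$ we write $\alpha:=\sqrt\gamma$ and $\beta:=\sqrt{\gamma+1}$.

\subsection{Two competing routes}\label{sec:two}

Two points of the half-space $\{x_N>0\}$ can be joined directly, or by a detour through the other half-space, where there is no absorption. We choose the points so that these routes have the same weight.

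\begin{proof}[Proof of Theorem \ref{thm:counter} (i)]
Let $\ell:=2/(\sqrt{\gamma_*+1}-\sqrt{\gamma_*})$, $y_h:=he_N$ and $x_h:=y_h+\ell he_1$. The variables separate:
$$U(t,x_h,y_h)=(4\pi t)^{-(N-1)/2}e^{-\ell^2h^2/4t}\,k(t),$$
where $k(t)$ is the value at $(t,h,h)$ of the fundamental solution of $u_t=u_{zz}-\mathbf 1_{\{z>0\}}u$ on $\R$. Solving the corresponding ordinary differential equation, we find
$$\int_0^\infty e^{-\gamma t}k(t)\,dt=\frac{1-e^{-2\beta h}}{2\beta}+(\beta-\alpha)e^{-2\beta h}.$$
Therefore
$$k(t)=\frac{e^{-t}(1-e^{-h^2/t})}{\sqrt{4\pi t}}+\int_0^t\frac{h\,e^{-\sigma-h^2/\sigma}}{\sqrt{\pi\sigma^3}}\cdot\frac{1-e^{-(t-\sigma)}}{\sqrt{4\pi(t-\sigma)^3}}\,d\sigma.$$
One has $\sigma+h^2/\sigma\geq2h$, with equality at $\sigma=h$, and the last factor in the integral has total mass $1$. So the integral is at most $Che^{-2h}$ for $h\geq1$. When $h+2\leq t=O(h)$, it is at least $e^{-2h-o(h)}$, as one sees by restricting it to $[h,h+1]$. It follows that $h^{-1}\ln k(hs)\to-\min\{s,2\}$ as $h\to\infty$, locally uniformly in $s>0$. Hence, locally uniformly in $s>0$ and $\gamma>0$,
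$$\frac1h\ln\Big(e^{-\gamma hs}U(hs,x_h,y_h)\Big)\to\Psi_\gamma(s):=\max\Big\{-(\gamma+1)s-\frac{\ell^2}{4s},\ -\gamma s-\frac{\ell^2}{4s}-2\Big\}.$$

The maximum of $\Psi_\gamma$ is $\max\{-\ell\beta,-\ell\alpha-2\}$. By Lemma \ref{lem:tails} (ii), half of the integral which defines $G_\gamma$ comes from a fixed compact range of $s$. Thus
$$h^{-1}\ln G_\gamma(x_h,y_h)\leq\max\Psi_\gamma+o(1).$$
By the choice of $\ell$, the function $\Psi_{\gamma_*}$ reaches its maximum at the two points
$$s_1:=\frac{\ell}{2\sqrt{\gamma_*+1}}<2<s_2:=\frac{\ell}{2\sqrt{\gamma_*}}.$$
So there is $C_*=C_*(\gamma_*)$ such that, uniformly for $|\gamma-\gamma_*|\leq\gamma_*/2$,
$$h^{-1}\ln q_\gamma(hs_i)\geq-C_*|\gamma-\gamma_*|-o(1),\qquad i=1,2.$$

Whatever $\tau$ is, one of the times $hs_1$, $hs_2$ is at distance at least $h(s_2-s_1)/2$ from $\tau$. At that time, (\ref{eq:fail}) would give
$$h^{-1}\ln q_\gamma(hs_i)\leq-\frac{(s_2-s_1)^2}{4Ms_2}+o(1).$$
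This is a contradiction for large $h$ when $|\gamma-\gamma_*|\leq c/M$, provided that $c\leq\gamma_*/2$ and $c<(s_2-s_1)^2/(4C_*s_2)$.
\end{proof}

The limit $\Psi_\gamma$ has a convex corner at $s=2$. So no bound $\partial_t^2\ln U\leq C/t$ can hold in this medium when $|x-y|$ and $t$ are comparable.

\subsection{Large obstacles}

\begin{proof}[Proof of Theorem \ref{thm:counter} (ii)]
Assume that $\phi$ and $\tilde\phi$ are positive solutions of $L\phi=\gamma\phi$ with $1/M\leq\phi\tilde\phi\leq M$. Fix $\lambda\geq3$. For large $k$, the ball of radius $3\lambda k$ around $4^ke_1$ meets only the obstacle $B(4^ke_1,k)$. We take its centre as the origin.

The spherical means of $\phi$ solve the radial equation. They are therefore equal to $\phi(0)\zeta(\rho)$, where $\zeta$ is the radial solution with $\zeta(0)=1$, and the same holds for $\tilde\phi$. The function $v=\zeta'/\zeta$ satisfies $0\leq v\leq\beta$ and
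$$v'=\gamma+\mathbf 1_{\{\rho<k\}}-v^2-\frac{N-1}{\rho}\,v.$$
Given $\e>0$, the last term is at most $\e$ in absolute value beyond a radius which does not depend on $k$. Comparing with the resulting Riccati equations with constant coefficients, and letting $\e\to0$, we get
$$\ln\zeta(\lambda k)\geq\beta k+\alpha(\lambda-1)k-o(k).$$
Choose $z,z'$ on the sphere of radius $\lambda k$ such that $\phi(z)\geq\phi(0)\zeta(\lambda k)$ and $\tilde\phi(z')\geq\tilde\phi(0)\zeta(\lambda k)$. Then
\begin{equation}\label{eq:lens}
\ln\frac{\phi(z)}{\phi(z')}\geq\ln\frac{\phi(z)\tilde\phi(z')}{M}\geq2\beta k+2\alpha(\lambda-1)k-o(k).
\end{equation}

Every positive solution of $\Delta\psi=\gamma\psi$ in $\R^N$ is an integral of the functions $e^{\alpha\omega\cdot x}$, $|\omega|=1$, against a positive measure \cite{CL}. It thus satisfies $|\nabla\ln\psi|\leq\alpha$. By the Harnack inequality and compactness, $|\nabla\ln\phi|\leq\alpha+o(1)$ as the distance to the obstacles tends to infinity.

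Since $N\geq2$, there is a point $z''$ with $|z''|=3k$, $z''\cdot z\geq0$ and $z''\cdot z'\geq0$. The segments $[z,z'']$ and $[z'',z']$ have length at most $k\sqrt{\lambda^2+9}$. They stay at distance at least $3\lambda k/\sqrt{\lambda^2+9}>2k$ from the origin. Hence
$$\ln\frac{\phi(z)}{\phi(z')}\leq2\alpha k\sqrt{\lambda^2+9}+o(k).$$
Together with (\ref{eq:lens}), this gives $\beta-\alpha\leq\alpha(\sqrt{\lambda^2+9}-\lambda)$, which is false for large $\lambda$. The first assertion is proved.

Assume now that $U$ lies between two functions of the form (\ref{eq:Nadin}). As $\Theta$ is a bi-Lipschitz homeomorphism, integration in $x$ shows that
$$v_t(y):=e^{-\gamma t}\int\frac{U(t,x,y)}{\phi_\gamma(x)}\,dx$$
satisfies $1/C\leq\phi_\gamma v_t\leq C$ for all $t>0$. Let $\tilde\phi$ be a limit point of the averages $\frac1n\int_0^nv_t\,dt$, for the weak-$*$ topology of $\phi_\gamma^{-1}L^\infty$. Then $1/C\leq\phi_\gamma\tilde\phi\leq C$. The semi-group property and the symmetry of $U$ give
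$$\int U(s,y,x)\tilde\phi(x)\,dx=e^{\gamma s}\tilde\phi(y)\qquad\hbox{for all }s>0.$$
Thus $L\tilde\phi=\gamma\tilde\phi$, which contradicts the first assertion.
\end{proof}

\section{Conclusion}

Under (\ref{hyp}) alone, the parabolic fundamental solution is described by the elliptic Green function and its derivative in $\gamma$, for most values of $\gamma$. Theorem \ref{thm:counter} shows that the word ``most'' cannot be dropped when $N\geq2$.

Inequality (\ref{eq:second}) also passes to the large-scale limit. Assume that $\mathcal I(v):=-\lim_{t\to\infty}t^{-1}\ln U(t,tv,0)$ exists and is convex, as in the stationary ergodic settings of \cite{Sznitman,KRV}. The function $t\mapsto t\,\mathcal I(v/t)$ is then convex. It is also the limit of $-R^{-1}\ln U(Rt,Rv,0)$ as $R\to\infty$, so it is locally semi-concave by (\ref{eq:second}). Hence $\mathcal I$ is locally $C^{1,1}$ along every open ray from the origin.

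Several questions remain. We do not know whether, in a random medium with finite range of dependence, a prescribed value of $\gamma$ is non-exceptional with high probability. Our constants are not uniform as $\gamma\to\ug$, except in the scale-invariant case $b=0$, $r=0$. Finally, identity (\ref{eq:CK}) uses in an essential way that the coefficients do not depend on time, and we have no analogue of Theorem \ref{thm:main} without this assumption.

\end{document}
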